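# Short proofs of existence and uniqueness for infinite Hawkes networks with variable length memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hodara and Löcherbach gave two existence and uniqueness theorems for infinite networks of neurons that are reset at each spike: one for saturating synapses and one for layered networks. We give short proofs of both, without clans of ancestors or branching processes. The first follows from Cauchy–Schwarz and Gronwall's lemma, the second from a first-moment bound on a single path. In both cases uniqueness holds among all solutions, stationary or not.

## 1. The theorems

Let $I$ be countable. Give $\mathbb X=I\times\mathbb R$ the product of counting and Lebesgue measure. A configuration is a set $Z\subset\mathbb X$ of spikes whose sections $Z^i$ are locally finite; we also view $Z^i$ as a counting measure. Let $L^i_t\in[-\infty,t)$ be the time of the last spike of $i$ before $t$.

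The rate functions $\psi_i:\mathbb R\to[0,\Lambda_i]$ are non-decreasing, and each $\psi_i/\Lambda_i$ is $\gamma$-Lipschitz. The weight of $j$ on $i$ is $W_{ji}\in\mathbb R$. For each $i$, fix finite sets
$$\emptyset=V_i(0)\subset V_i(1)=\{i\}\subset V_i(2)\subset\cdots\qquad\text{with union }\{i\}\cup\{j:W_{ji}\neq0\}.$$

Each model specifies a potential $X^i_t$. A *solution* is a law on configurations under which no two neurons spike simultaneously and each $Z^i$ has intensity
$$\lambda_i(t,Z)=\psi_i(X^i_t),\qquad t\in\mathbb R,$$
in the natural filtration of $Z$.

**Theorem 1 (saturation).** *Let $X^i_t=\sum_jW_{ji}\big(Z^j((L^i_t,t))\wedge K_{ji}\big)$, where $K_{ji}>0$, $W_{ii}=0$ and $\sum_j|W_{ji}|K_{ji}<\infty$. Suppose $\psi_i\ge\delta_i>0$, and put*
$$b_i=\Lambda_i-\delta_i,\qquad b(J)=\sum_{j\in J}b_j,\qquad a_{ik}=\gamma\sum_{j\in V_i(k)\setminus V_i(k-1)}|W_{ji}|K_{ji}.$$
*If*
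$$\rho:=\sup_i\frac1{\delta_i}\sum_{k\ge1}a_{ik}\,b(V_i(k))<1,\tag{1}$$
*then there is exactly one solution, and it is stationary.*

**Theorem 2 (cascade).** *Let $X^i_t=\sum_jW_{ji}\int_{[L^i_t,t)}g_j(t-s)\,Z^j(ds)$, where each $g_j\ge0$ is non-increasing. Suppose $I$ is partitioned into layers $(I_n)_{n\in\mathbb Z}$, and that $j\in I_{n-1}$ whenever $i\in I_n$, $j\ne i$ and $W_{ji}\neq0$. If*
$$\rho:=\gamma\sup_i\sum_j|W_{ji}|\Lambda_j\int_0^\infty(1+\Lambda_is)\,g_j(s)\,ds<1,\tag{2}$$
*then there is exactly one solution, and it is stationary.*

In Theorem 2, set $X^i_t=0$ if its series does not converge absolutely. By (2) this is a null event whenever the intensities are bounded by the $\Lambda_j$.

Theorem 1 contains Theorem 4 of [HL], with the same constant. Theorem 2 contains Theorem 10 of [HL], which assumes
$$\gamma\sup_i\sum_{k\ge1}\Big(1+k\sum_{l\in V_i(k)}\Lambda_l\Big)\Big(\sum_{j\in V_i(k-1)}|W_{ji}|\Lambda_j\int_{k-1}^kg_j+\sum_{j\in V_i(k)\setminus V_i(k-1)}|W_{ji}|\Lambda_j\int_0^kg_j\Big)<1.$$
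Indeed, each pair $(j,s)$ occurs in this sum once, with some $k\ge s$. Its prefactor is at least $1+\Lambda_is$ because $i\in V_i(k)$. So (2) holds.

## 2. Previous work and what is new

Brémaud and Massoulié [BM], Massoulié [M], and Delattre, Fournier and Hoffmann [DFH] construct nonlinear Hawkes processes by Poisson embedding and Picard iteration, under different hypotheses.

The only proofs I know of the two theorems of [HL] in their stated generality are the original ones. They build two Kalikow decompositions, the second in a random environment. They then explore a clan of ancestors, dominate its dependent generations by a branching process, and run a forward algorithm. Phi, Löcherbach and Reynaud-Bouret [PLR] develop this method with deterministic decompositions. Goncalves and Mauffret [GM] use clans of ancestors for a nearest-neighbour model with reset.

Here both theorems reduce to one comparison with a finite-volume process.

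* **Saturation.** We bound how well the spikes in a region can distinguish two processes. This is a continuous-time, $L^2$ version of an idea of Evans and Schulman [ES]; see also [PW, Theorem 5]. From [HL] we keep the idea of a mixture over the sets $V_i(k)$, which we obtain from an explicit formula.
* **Cascade.** We follow one path of disagreements, in the spirit of disagreement percolation [vdBM]. No decomposition is needed, and the hypothesis weakens to (2).

No lemma of [HL] is used. Their simulation algorithm, which is not part of either theorem, is not reproved.

The argument also closes a gap. Section 5.2 of [HL] accepts non-spontaneous spikes with probability $(p^{[k]}-d_i)/(1-d_i)$, where $d_i=\delta_i/\Lambda_i$. This can be negative. Take one input with $W=K=1$, $\Lambda_i=1$, $\delta_i=\frac12$ and $\psi_i(x)=\frac12+\frac14\min(x_+,1)$. When the input is silent, $p^{[2]}=0$ and the expression equals $-1$. The obvious repair is to decompose $(\psi_i-\delta_i)/b_i$ instead. That multiplies the $i$-th sum in (1) by $\Lambda_i/b_i$, as does the usual Lipschitz coupling estimate. Our proof loses no such factor.

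### Three standard tools

**Poisson embedding** ([BM, Lemmas 3 and 4]; see also [DFH]). Let $N$ be a Poisson process on $\mathbb X\times[0,1]$ with intensity $\Lambda_i\,dt\,du$ at neuron $i$. Suppose it is adapted to $(\mathcal F_t)$ and its part after $t$ is independent of $\mathcal F_t$. If $\lambda^i_t\le\Lambda_i$ is predictable, keeping the points $(i,t,u)$ with $u\Lambda_i\le\lambda^i_t$ gives a process with intensities $\lambda^i_t$. Conversely, every process with such intensities and no simultaneous spikes has this form on an extended probability space.

**Mecke's formula** [LP, Chapter 4]. For a Poisson process with intensity measure $m$ and a deterministic $f\ge0$, the expected sum of $f$ over $n$-tuples of distinct points is $\int f\,dm^{\otimes n}$.

**The filtering identity** [B, Chapters III and IV]. Let $\xi$ be bounded and centred. Consider finitely many point processes $Y^i$ on a bounded interval, without common jumps. Suppose they have bounded intensities $\ell^i$ in a filtration containing $\xi$ from the start. If $(\mathcal G_t)$ is the natural filtration of $Y$, then, with $0/0=0$,
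$$\mathbb E\big[\mathbb E(\xi\mid\mathcal G_t)^2\big]=\sum_i\int_{s\le t}\mathbb E\,\frac{\operatorname{Cov}(\xi,\ell^i_s\mid\mathcal G_s)^2}{\mathbb E(\ell^i_s\mid\mathcal G_s)}\,ds.\tag{3}$$

To recall why, put $M_t=\mathbb E(\xi\mid\mathcal G_t)$ and let hats denote predictable projections. Martingale representation gives $dM=\sum_iD^i(dY^i-\hat\ell^i\,dt)$. For bounded $\mathcal G$-predictable $\theta$ we have $\mathbb E\int\theta M\,dY^i=\mathbb E\int\theta\xi\,dY^i$. Compensating both sides gives $(M_-+D^i)\hat\ell^i=\widehat{\xi\ell^i}$. So (3) is the isometry $\mathbb EM_t^2=\sum_i\mathbb E\int_{s\le t}(D^i)^2\hat\ell^i\,ds$.

## 3. Reduction to one estimate

A *box* is a set $J\times(-T,T]$ with $J$ finite. Write $\|P-P'\|_V$ for the supremum of $|P(F)-P'(F)|$ over events $F$ determined by $Z\cap V$.

Let $C$ be a box or all of $\mathbb X$. A *$C$-solution* is defined like a solution, except that its intensity outside $C$ is $\psi_i(0)$. For a box $B$, we build a $B$-solution from $N$ by thinning at rate $\psi_i(0)$ outside $B$ and then deciding the finitely many points in $B$ in time order. Call its law $P_B$.

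**Proposition 3.** *In each model there is a kernel $Q$ on $\mathbb X$ with $Q1\le\rho$ such that, for all boxes $V,B$ and every $C$-solution $P$ with $C\supset B$,*
$$\|P-P_B\|_V^2\le\nu_V(B^c),\qquad\text{where }\ \nu_V(D)=\sum_{n\ge0}\int_V\Lambda_i\,(Q^n\mathbf 1_D)(i,t).$$

**Proof of Theorems 1 and 2.** Take boxes $B_m\uparrow\mathbb X$. The measure $\nu_V$ is finite because $\rho<1$, so $\nu_V(B_m^c)\to0$. Hence the laws $P_m=P_{B_m}$ are Cauchy in each $\|\cdot\|_V$. By Kolmogorov's extension theorem their limits define a law $P_\infty$, which has no simultaneous spikes. By Proposition 3 with $C=\mathbb X$, every solution equals $P_\infty$.

To see that $P_\infty$ is a solution, let $F$ be an event determined by the spikes before time $s$ in some box. For $t>s$ and all large $m$,
$$\mathbb E_{P_m}\Big[\mathbf 1_F\Big(Z^i((s,t])-\int_s^t\lambda_i(r,Z)\,dr\Big)\Big]=0.\tag{4}$$
The count is local and dominated by a Poisson variable, so its term converges as $m\to\infty$.

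The intensity is bounded and uniformly approximable by local functions. Indeed, let $(i,r)\in V=J\times(-T,T]$. Under every $P_m$, including $m=\infty$, the mean of $|\lambda_i(r,Z)-\lambda_i(r,Z\cap V)|/\Lambda_i$ is at most
$$e^{-\delta_i(r+T)}+\gamma\sum_{j\notin J}|W_{ji}|K_{ji}\qquad\text{or}\qquad\gamma\sum_j|W_{ji}|\Lambda_j\int_0^\infty g_j(v)\mathbf 1_{(j,r-v)\notin V}\,dv$$
in the first or second model respectively. Both bounds tend to $0$ as $V\uparrow\mathbb X$.

Thus (4) holds for $P_\infty$, which is a solution by the monotone class theorem. Its time shifts are also solutions, so it is stationary. ∎

For the proof of Proposition 3, realise $Z\sim P$ as a thinning of $N$, and build $Z'\sim P_B$ from the same $N$.

## 4. Proposition 3 for saturating synapses

**Lemma 4.** *For each $i$ there is a convex combination $\lambda_i=\sum_{k\ge0}\mu_{ik}\lambda_{ik}$ with constant weights, in which $\lambda_{ik}\in[\delta_i,\Lambda_i]$ depends only on the counts $Z^j((L^i_t,t))$ for $j\in V_i(k)$, and*
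$$b_i\sum_k\mu_{ik}\,b(V_i(k))\le\rho\,\Lambda_i\delta_i.\tag{5}$$

*Proof.* Drop the index $i$. If $b=0$, take $\mu_0=1$. Otherwise, let $X_k$ be the potential with the term of each $j\notin V(k)$ replaced by its least possible value, $\min(0,W_{ji}K_{ji})$. Put $c_{-1}=f_{-1}=\delta$ and, for $k\ge0$,
$$c_k=\max\Big(\delta,\ \Lambda-\Lambda\sum_{l>k}a_l\Big),\qquad f_k=\min\big(\psi(X_k),c_k\big).$$
Then $c_k\uparrow\Lambda$ and $f_k\uparrow\lambda$. Moreover,
$$0\le f_k-f_{k-1}\le c_k-c_{k-1}.$$
This is clear if $c_{k-1}=\delta$. Otherwise $c_k-c_{k-1}=\Lambda a_k$, and both entries of the minimum increase by at most $\Lambda a_k$.

Take $\mu_k=(c_k-c_{k-1})/b$ and $\lambda_k=\delta+(f_k-f_{k-1})/\mu_k$, with $0/0=0$. For $k\ge1$,
$$b\sum_{l\ge k}\mu_l=\Lambda-c_{k-1}\le\Lambda\sum_{l\ge k}a_l.$$
Multiply by $b(V(k)\setminus V(k-1))$, sum over $k$, and use (1). ∎

### Step 1. Hide a coin and reveal some spontaneous spikes

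Let $\xi=\pm1$ be an independent fair sign. Put $Z^*=Z$ if $\xi=1$, and $Z^*=Z'$ otherwise. Set
$$\kappa_i=\frac{\Lambda_i\delta_i}{\Lambda_i+\delta_i}<\delta_i,\qquad\eta_i=\frac{b_i^2}{\Lambda_i+\delta_i}\le b_i.$$
Let $R$ consist of the points $(i,t)$ of $N$ whose marks satisfy $u\Lambda_i\le\kappa_i$. These belong to both $Z$ and $Z'$. We reveal $R$ in order to bound the memory. The remaining spontaneous spikes serve as noise.

Put $Y=Z^*\setminus R$. The part of $N$ outside $R$ is still Poisson for the filtration $\mathcal F_t\vee\sigma(\xi,R)$. So, conditionally on $R$, the sign $\xi$ is fair and $Y^i$ has intensity $\ell^i_t$ equal to that of $Z^{*i}$ minus $\kappa_i$. **Until Step 4, everything is conditional on $R$.**

The values of $\ell^i_t$ lie in
$$[\delta_i-\kappa_i,\Lambda_i-\kappa_i]=[p^2,q^2],\qquad p=\frac{\delta_i}{\sqrt{\Lambda_i+\delta_i}},\quad q=\frac{\Lambda_i}{\sqrt{\Lambda_i+\delta_i}}.$$
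Any random variable $\ell$ in this interval, with mean $m$, satisfies $\mathbb E(q^2-\ell)(\ell-p^2)\ge0$. Hence
$$\operatorname{Var}\ell\le(q^2-m)(m-p^2)=(q-p)^2m-(m-pq)^2\le\eta_i\,m.\tag{6}$$

Let $\tau_i(t)$ be the last point of $R^i$ before $t$, and put $U_k(i,t)=V_i(k)\times(\tau_i(t),t]$. In $B$, both processes obey the same rule. So for $(i,t)\in B$, Lemma 4 gives
$$\ell^i_t=\sum_k\mu_{ik}\ell_k,\qquad\ell_k=\lambda_{ik}(t,Y\cup R)-\kappa_i\in[p^2,q^2].\tag{7}$$
Here $\ell_k$ is determined by $Y\cap U_k(i,t)$. Indeed $\ell_0$ is constant, while for $k\ge1$ we have $i\in V_i(k)$ and $L^i_t\ge\tau_i(t)$.

### Step 2. Bound the rate of learning the coin

A *region* is a finite, possibly empty, union of bounded segments $\{i\}\times(s,t]$. For a region $A$, put
$$H(A)=\mathbb E\big[\mathbb E(\xi\mid Y\cap A)^2\big]\in[0,1],\qquad A_t=A\cap\big(I\times(-\infty,t]\big).$$
Fix $A$, and let a subscript $t$ denote conditioning on $Y\cap A_t$. Applying (3) to $Y\cap A$ gives
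$$H(A_t)=\int_{A_t}h,\qquad h(i,t)=\mathbb E\,\frac{\operatorname{Cov}_t(\xi,\ell^i_t)^2}{\mathbb E_t\ell^i_t}.$$
By Cauchy–Schwarz and (6), $h(i,t)\le\eta_i$ everywhere.

For $(i,t)\in B$, write $U_k=U_k(i,t)$ and $M_k=\mathbb E(\xi\mid Y\cap(A_t\cup U_k))$. Since $\ell_k$ is determined by $Y\cap U_k$, (6) gives
$$|\operatorname{Cov}_t(\xi,\ell_k)|=|\operatorname{Cov}_t(M_k,\ell_k)|\le\big(\eta_i\,\mathbb E_t\ell_k\cdot\operatorname{Var}_tM_k\big)^{1/2}.$$
Summing as in (7) and applying Cauchy–Schwarz in $k$,
$$\operatorname{Cov}_t(\xi,\ell^i_t)^2\le\eta_i\,\mathbb E_t\ell^i_t\,\sum_k\mu_{ik}\operatorname{Var}_tM_k.$$
As $\mathbb E\operatorname{Var}_tM_k=H(A_t\cup U_k)-H(A_t)$, we obtain
$$h(i,t)\le\eta_i\sum_k\mu_{ik}\big[H(A_t\cup U_k)-H(A_t)\big]\qquad\text{on }B.\tag{8}$$

### Step 3. Apply Gronwall's lemma

For a function $f\ge0$ on $\mathbb X$, write $f(A)=\int_Af$. Define $w=\sum_{n\ge0}w_n$ by
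$$w_0(i,t)=b_i\mathbf 1_{B^c}(i,t),\qquad w_{n+1}(i,t)=\eta_i\sum_k\mu_{ik}\,w_n(U_k(i,t)).$$
Step 4 computes the mean of $w$ directly from this definition and shows that, for almost every $R$, it is integrable on all regions. We claim that
$$H(A)\le w(A)\qquad\text{for every region }A.\tag{9}$$

Let $S=\sup_A\,(H(A)-w(A))\in[0,1]$. Fix $A$ and put
$$G(t)=S+w(A_t)-H(A_t)\ge0.$$
By the definition of $S$, the bracket in (8) is at most $G(t)+w(U_k)$. Thus $h\le\eta_iG+w$ on $B$. Outside $B$ we have $h\le\eta_i\le w$. Therefore the absolutely continuous function $G$ satisfies
$$G'(t)\ge-G(t)\sum_{i:\,(i,t)\in B}\eta_i\qquad\text{for almost every }t.$$
Since $G(t)=S$ for very negative $t$, Gronwall's lemma gives
$$S+w(A)-H(A)\ge S\exp\Big(-\int_B\eta_i\Big).$$
The infimum of the left side over $A$ is $0$, and the right side does not depend on $A$. So $S=0$, which proves (9).

### Step 4. Average over $R$

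By induction, $w_n(j,s)$ depends only on $R$ before time $s$. For $s<t$ it is therefore independent of the event $\{\tau_i(t)<s\}$, which has probability $e^{-\kappa_i(t-s)}$. It follows that $\mathbb Ew_n(i,t)=b_i\,Q^n\mathbf 1_{B^c}(i,t)$, where
$$Qf(i,t)=\frac{b_i}{\Lambda_i+\delta_i}\sum_k\mu_{ik}\sum_{j\in V_i(k)}b_j\int_{-\infty}^te^{-\kappa_i(t-s)}f(j,s)\,ds.$$
Since $(\Lambda_i+\delta_i)\kappa_i=\Lambda_i\delta_i$, inequality (5) says exactly that $Q1\le\rho$. In particular $\mathbb Ew(V)\le\nu_V(B^c)<\infty$ for every box $V$.

Finally, for an event $F$ determined by the spikes in $V$, Cauchy–Schwarz and (9) give
$$|P(F)-P_B(F)|^2=\big|\mathbb E\big[\xi\,(2\cdot\mathbf 1_F(Z^*)-1)\big]\big|^2\le\mathbb EH(V)\le\mathbb Ew(V)\le\nu_V(B^c).\qquad∎$$

## 5. Proposition 3 for the cascade

Let $\Pi\subset\mathbb X$ be the set of points of $N$ with their marks removed. By (2) and Mecke's formula, the series for the potentials converge absolutely at every point of $\Pi$, almost surely. Call a point of $Z\triangle Z'$ a *disagreement*. For $x=(i,t)$ and $y=(j,s)$ with $s<t$, put
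$$c(x,y)=\gamma|W_{ji}|\,g_j(t-s).$$

### Step 1. Each disagreement in $B$ blames one earlier point

Fix $x=(i,t)\in\Pi\cap B$. In either process, a spike $(j,s)$ with $s<t$ *counts* in $X^i_t$ exactly when that process has no spike of $i$ in $(s,t)$.

Let $D_x$ consist of the points $(j,s)$, with $j\ne i$ and $W_{ji}\neq0$, that count in exactly one of $Z,Z'$. If the last spike times $L,L'$ of $i$ before $t$ differ, add the disagreement $(i,L\vee L')$ to $D_x$. This covers a possible self-weight $W_{ii}$, since $|g_i(t-L)-g_i(t-L')|\le g_i(t-(L\vee L'))$, where $g_i(\infty)=0$.

The point $x$ is a disagreement exactly when its mark lies between $\lambda_i(t,Z)/\Lambda_i$ and $\lambda_i(t,Z')/\Lambda_i$. This interval has length at most $\sum_{y\in D_x}c(x,y)$. Using a fixed enumeration of $\Pi$, cut it into pieces indexed by $y\in D_x$, of length at most $c(x,y)$. Say that $x$ *blames* $y$ if its mark falls in the piece indexed by $y$.

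Given $\Pi$, the pieces are determined by $\mathcal F_{t-}$, and the mark of $x$ is uniform and independent of $\mathcal F_{t-}$. So for points $x_0,\dots,x_{n-1}$ with strictly decreasing times, successive conditioning gives
$$\mathbb P(x_m\text{ blames }y_m\text{ for all }m<n\mid\Pi)\le\prod_{m<n}c(x_m,y_m).\tag{10}$$

### Step 2. Follow the blame

Start from a disagreement $x_0$. As long as $x_m=(i,t)$ lies in $B$, let $y_m=(j,s)$ be the point it blames, and continue as follows.

* If $y_m$ is a disagreement, put $x_{m+1}=y_m$.
* Otherwise $y_m\in Z\cap Z'$ and $j\ne i$; call $y_m$ a *witness*. Exactly one of the two processes has a spike of $i$ in $(s,t)$. Let $x_{m+1}=(i,r)$ be the first spike of $i$ after $s$ in $Z\cup Z'$. It is a disagreement, and $s<r<t$.

The times decrease and $\Pi\cap B$ is finite, so the path ends at some $x_n\notin B$.

*The points $x_0,\dots,x_n$ and the witnesses are all distinct.* The $x_m$ have different times, and a witness is never a disagreement. Suppose $(j,s)$ is the witness at two steps $m<m'$. Then $x_m$ and $x_{m'}$ lie in the same layer. The layer index drops whenever the path changes neuron, so they belong to the same neuron $i$. But then $x_{m+1}$ and $x_{m'+1}$ are both the first spike of $i$ after $s$, a contradiction.

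### Step 3. Count the paths

By distinctness, we may sum (10) over all possible paths using Mecke's formula. A step of the first kind integrates over one new point $(j,s)$. A step of the second kind integrates over $(j,s)$ and $(i,r)$, with $s<r<t$.

So the expected number of $n$-step paths from $V$ to $B^c$ is at most $\int_V\Lambda_i\,Q^n\mathbf 1_{B^c}$, where
$$Qf(i,t)=\gamma\sum_j|W_{ji}|\Lambda_j\int_{-\infty}^tg_j(t-s)\Big[f(j,s)+\Lambda_i\int_s^tf(i,r)\,dr\Big]ds.$$
Condition (2) says exactly that $Q1\le\rho$. Every disagreement in $V$ starts such a path, so
$$\|P-P_B\|_V^2\le\|P-P_B\|_V\le\mathbb P(Z\cap V\ne Z'\cap V)\le\nu_V(B^c).\qquad∎$$
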